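\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Horizontal Connectivity of Anti-de Sitter Space\\ by Cubic Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Chang, Markina, and Vasil'ev asserts that every pair of points of the sub-Lorentzian anti-de Sitter space is joined by a smooth horizontal curve. We reduce it to the fact that a cubic polynomial can take prescribed values and slopes at two points. The proof solves no differential equation and distinguishes no cases. The resulting curve is explicit, real-analytic, and immersed, and it can be taken timelike and future-directed. A second short construction treats the sub-Riemannian distribution on the same space.

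\medskip
\noindent{\it Key words:} sub-Lorentzian geometry, anti-de Sitter space, horizontal curve, Hermite interpolation.

\noindent{\it MSC:} 53C50, 53C17.
\end{abstract}

\section{Introduction}

The three-dimensional anti-de Sitter space $AdS$ has several familiar models. It is a quadric in $\mathbb R^{2,2}$, it is the group $\SU(1,1)$, and it is the group $\SL(2,\mathbb R)$ of pairs of plane vectors $(u,v)$ with determinant one. It carries a left-invariant orthonormal frame $T,X,Y$, in which $T$ is timelike. The distribution $\spn\{T,X\}$ is sub-Lorentzian, while $\spn\{X,Y\}$ is sub-Riemannian.

The third model gives the sub-Lorentzian distribution a plain meaning: a motion is horizontal when $u$ moves parallel to $v$ and $v$ moves parallel to $u$. To join two points of $AdS$ horizontally, it is therefore enough to draw a plane spiral $u(s)$ with given endpoints and given tangents there. We take a spiral whose logarithmic radius is a cubic polynomial in the polar angle. This proves the main connectivity result of Chang, Markina, and Vasil'ev \cite[Theorem~1]{CMV}, namely that any two points of $AdS$ are joined by a smooth curve tangent to $\spn\{T,X\}$.

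Let us compare this with the known arguments. The Chow--Rashevskii theorem \cite{Chow} gives a piecewise smooth horizontal curve, and so does the Cartan decomposition of $\SU(1,1)$. Stopping at each corner by means of cut-off functions makes the parametrization smooth, but leaves the corners in the image. Horizontal immersions for general bracket generating distributions were obtained by Gromov \cite{Gr}. Oliva and Terra \cite{OT} derived a $C^1$ version from the orbit theorem. The direct proof in \cite{CMV}, which parallels one for the sphere $S^3$ in \cite{CCM}, works in angular coordinates $(\varphi,\psi,\theta)$. It integrates a nonlinear equation and then chooses an auxiliary function with a prescribed integral. As written, it requires $\sin\psi\ne0$, together with distinct values of $\varphi$ and non-zero values of $\theta$ at the endpoints. The proof below consists of a linear change of variables, two differentiations, and one interpolation. It covers all pairs of points at once and needs neither brackets, nor cut-off functions, nor the group law.

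The causal character of the connecting curve is raised as a question in \cite[Section~4]{CMV}. Our formula shows at once that the curve can be taken timelike. We do not claim timelike connectivity itself as new: reachable sets on the universal cover were described by Grong and Vasil'ev \cite{GV}, see also Podobryaev \cite{Pod}.

The ingredients are classical, and our contribution is to combine them for this theorem. The matrix model is the one recalled in \cite{GV}. Recovering one column of a horizontal curve from the derivative of the other is the real form of a formula for Legendrian curves in $\mathrm{PSL}(2,\mathbb C)$ given by Kokubu, Umehara, and Yamada \cite[Section~3]{KUY}, who trace it to G\'alvez, Mart\'{\i}nez, and Mil\'an. Our parametrization is a variant of the identification, through support functions, of cooriented contact elements of the plane with $1$-jets on the circle, see \cite[Section~2.2]{BT}. Meeting boundary conditions by interpolating a free function is the standard method for flat control systems \cite{RFLM}.

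Section~2 fixes the notation and passes to the matrix model. Section~3 attaches a horizontal curve to every function of one variable. Section~4 contains the connectivity theorem and its timelike refinement. In Section~5 we prove the companion theorem of \cite[Section~7.1]{CMV} for $\spn\{X,Y\}$. None of the results cited above is used in the proofs.

\section{The frame in complex coordinates}

Put $a=x_1+ix_2$ and $b=x_3+ix_4$. Then
\[
AdS=\{(a,b)\in\mathbb C^2:\ |a|^2-|b|^2=1\},
\]
with the metric $\langle\cdot,\cdot\rangle$ induced by $-|da|^2+|db|^2$. The vector fields of \cite{CMV} are
\begin{equation}\label{frame}
T=(ia,-ib),\qquad X=(b,a),\qquad Y=(-ib,ia).
\end{equation}
They are mutually orthogonal, with squared norms $-1$, $1$, $1$. A curve is \emph{horizontal} for a distribution $\mathcal D$ if its velocity lies in $\mathcal D$, and \emph{regular} if its velocity never vanishes. A tangent vector $V$ is \emph{timelike} if $\langle V,V\rangle<0$, and such a vector is \emph{future-directed} if $\langle V,T\rangle<0$.

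We make the invertible linear substitution
\[
u=a-ib,\qquad v=ia-b.
\]
Since $\bar uv=i(|a|^2-|b|^2)-2\re(\bar ab)$, it turns the quadric and the first two fields into
\begin{equation}\label{model}
AdS=\{(u,v):\ \im(\bar uv)=1\},\qquad T=(v,-u),\qquad X=(-v,-u).
\end{equation}
Hence $\spn\{T,X\}$ consists of the vectors
\begin{equation}\label{hor}
(\mu v,-\nu u)=\frac{\nu+\mu}{2}\,T+\frac{\nu-\mu}{2}\,X,\qquad \mu,\nu\in\mathbb R.
\end{equation}

\section{Curves tangent to $\mathcal D=\spn\{T,X\}$}

In this section and the next, we use the coordinates $(u,v)$ and the distribution $\mathcal D=\spn\{T,X\}$. By \eqref{model}, a pair $(u,v)$ lies in $AdS$ exactly when $\bar uv=p+i$ for some real $p$. In particular $u\neq0$, and we may write $u=e^{\rho+is}$. Thus
\begin{equation}\label{Phi}
\Phi(s,\rho,p)=\big(e^{\rho+is},\ (p+i)e^{-\rho+is}\big)
\end{equation}
maps $\mathbb R^3$ onto the whole of $AdS$. It is $2\pi$-periodic in $s$.

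\begin{lemma}\label{lift}
For every smooth real function $f$ on an interval, the curve $c(s)=\Phi\big(s,f(s),\dot f(s)\big)$ is horizontal and regular.
\end{lemma}

\begin{proof}
We differentiate $u=e^{f+is}$ and $v=(\dot f+i)e^{-f+is}$, and obtain
\[
\dot u=(\dot f+i)e^{f+is},\qquad \dot v=(\ddot f-\dot f^2-1)e^{-f+is}.
\]
So $\dot c$ has the form \eqref{hor} with
\begin{equation}\label{munu}
\mu=e^{2f},\qquad \nu=(1+\dot f^2-\ddot f)\,e^{-2f},
\end{equation}
and $\dot u\ne0$.
\end{proof}

\section{Connectivity by smooth horizontal curves}

\begin{theorem}\label{main}
Any two points $P,Q\in AdS$ are joined by a regular real-analytic curve tangent to $\spn\{T,X\}$.
\end{theorem}

\begin{proof}
Write $P=\Phi(s_0,\rho_0,p_0)$ and $Q=\Phi(s_1,\rho_1,p_1)$. By periodicity we may take $L=s_1-s_0>0$. The polynomial
\begin{equation}\label{cubic}
f(s)=\rho_0+(\rho_1-\rho_0)\,\tau^2(3-2\tau)+L\,\tau(1-\tau)\big(p_0(1-\tau)-p_1\tau\big),
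\end{equation}
where $\tau=(s-s_0)/L$, satisfies $f(s_j)=\rho_j$ and $\dot f(s_j)=p_j$ for $j=0,1$. The curve of Lemma~\ref{lift} is then real-analytic, and it runs from $P$ to $Q$ as $\tau$ runs over $[0,1]$.
\end{proof}

This completes the proof of the connectivity theorem. The number of turns of the spiral is still at our disposal, and it controls the causal character.

\begin{corollary}\label{timelike}
The curve in Theorem~\ref{main} can be chosen timelike and future-directed.
\end{corollary}

\begin{proof}
By \eqref{hor} we have $\langle\dot c,\dot c\rangle=-\mu\nu$ and $\langle\dot c,T\rangle=-(\mu+\nu)/2$. By \eqref{munu} both are negative if $\ddot f<1$. For the polynomial \eqref{cubic},
\[
\ddot f=\frac{(\rho_1-\rho_0)(6-12\tau)}{L^2}+\frac{p_0(6\tau-4)+p_1(6\tau-2)}{L},
\]
which tends to $0$ uniformly in $\tau\in[0,1]$ as $L\to\infty$. It remains to add a large multiple of $2\pi$ to $s_1$.
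\end{proof}

\begin{example}
In the coordinates $(x_1,x_2,x_3,x_4)$, let $P=(1,0,0,0)$ and $Q=(\cosh h,0,0,\sinh h)$. These points lie on one integral curve of the missing direction $Y$. We have $P=\Phi(0,0,0)$ and $Q=\Phi(2\pi n,h,0)$ for every integer $n\geq1$, so that $f=h\tau^2(3-2\tau)$ with $\tau=s/(2\pi n)$. The connecting curve is timelike whenever $3|h|<2\pi^2n^2$.
\end{example}

\begin{remark}
Corollary~\ref{timelike} has no spacelike or lightlike counterpart. Consider a smooth regular horizontal curve that starts at $(u,v)=(1,i)$ and is nowhere timelike. Then $\mu\nu\le0$ and $(\mu,\nu)\neq(0,0)$. Therefore $\mu-\nu$ has a constant sign $\varepsilon$, and $\varepsilon\mu\ge0\ge\varepsilon\nu$. For $y=\re u$ and $z=\re v$ we have $\dot y=\mu z$ and $\dot z=-\nu y$, whence
\[
\frac{d}{ds}(\varepsilon yz)=\varepsilon\mu z^2-\varepsilon\nu y^2\ge0,
\qquad
\frac{d}{ds}\,y^2=2(\varepsilon\mu)(\varepsilon yz).
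\]
Initially $y=1$ and $z=0$. It follows that $\varepsilon yz\ge0$, and then that $y=x_1+x_4\ge1$ along the curve. In particular, the curve never reaches $(-1,0,0,0)$.
\end{remark}

\section{Connectivity for $\mathcal D=\spn\{X,Y\}$}

We return to the coordinates $(a,b)$. By \eqref{frame}, the horizontal vectors are now
\begin{equation}\label{hor2}
\beta X+\gamma Y=(\bar\zeta b,\zeta a),\qquad \zeta=\beta+i\gamma\in\mathbb C.
\end{equation}
The left translation of the group $AdS=\SU(1,1)$ by $P=(a_0,b_0)$ is the invertible real-linear map
\[
L_P(a,b)=(a_0a+b_0\bar b,\ a_0b+b_0\bar a).
\]
It sends $(1,0)$ to $P$. If $L_P(a,b)=(a^*,b^*)$, then $L_P(\bar\zeta b,\zeta a)=(\bar\zeta b^*,\zeta a^*)$, so $L_P$ preserves horizontality. We may thus start our curve at $(1,0)$. At this point the argument of $b$ is arbitrary, which removes one boundary condition.

\begin{theorem}
Any two points $P,Q\in AdS$ are joined by a regular real-analytic curve tangent to $\spn\{X,Y\}$.
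\end{theorem}

\begin{proof}
Let $P=(1,0)$, and write $Q=(e^{iA_1}\cosh\theta_1,\ e^{iB_1}\sinh\theta_1)$ with $\theta_1\ge0$, $A_1>0$, and $B_1\in\mathbb R$. For $s\in[0,1]$ put $\theta(s)=s(\theta_1+1-s)$ and
\[
A(s)=k\int_0^s\sinh^2\theta(t)\,dt,\qquad
B(s)=B_1+k\int_s^1\cosh^2\theta(t)\,dt.
\]
Since $\theta\not\equiv0$, we can choose $k>0$ so that $A(1)=A_1$. The real-analytic curve $(a,b)=(e^{iA}\cosh\theta,\ e^{iB}\sinh\theta)$ lies in $AdS$ and runs from $P$ to $Q$. Its derivatives are
\begin{align*}
\dot a&=e^{iA}\sinh\theta\,\big(\dot\theta+ik\sinh\theta\cosh\theta\big),\\
\dot b&=e^{iB}\cosh\theta\,\big(\dot\theta-ik\sinh\theta\cosh\theta\big).
\end{align*}
This is \eqref{hor2} with $\zeta=e^{i(B-A)}(\dot\theta-ik\sinh\theta\cosh\theta)$. Finally, $\zeta$ never vanishes, because both zeros of the quadratic polynomial $\theta$ are simple.
\end{proof}

\end{document}
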